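\documentclass[11pt,oneside,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\def\hv{{\mathbf h}}
\def\gv{{\mathbf g}}
\def\dv{{\mathbf d}}
\def\uv{{\mathbf u}}
\def\vv{{\mathbf v}}
\def\tv{{\boldsymbol\theta}}
\def\Hv{{\mathbf H}}
\def\Gv{{\mathbf G}}
\def\Xv{{\mathbf X}}
\def\Yv{{\mathbf Y}}
\def\Zv{{\mathbf Z}}
\def\Sc{{\mathcal S}}
\def\Lc{{\mathcal L}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{\huge Optimal Secure Hybrid-ARQ Protocols\\ for Gaussian Block-Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how early a confidential message can be delivered by a hybrid automatic repeat request (HARQ) protocol over a Gaussian block-fading wire-tap channel. Earlier work analyzed incremental redundancy (INR) and repetition time diversity (RTD), found that neither is uniformly better, and left the best protocol unknown. Here the eavesdropper's gains range over a class defined by budgets on a convex cost, such as a bound on its total received energy. For each such class, a single code with ACK/NACK feedback is constructed that ends every session in the first slot in which any secure protocol could end it, even one whose transmitter knows the main channel in advance. This holds for every number of slots, every signal-to-noise ratio, and every fading realization. Under an energy budget, the optimal receiver accumulates the mutual information that lies above a water level, which improves on INR and RTD simultaneously. The budgets may form any almost entropic polymatroid, and for a linear cost this condition is also necessary. Next, for random eavesdropper gains with an increasing hazard rate, the protocol is shown to attain the best exponent of the secrecy outage probability. Finally, for a Rayleigh eavesdropper, the maximum throughput over all protocols is found in the limit of a strict secrecy outage constraint.
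\end{abstract}

\section{Introduction}\label{sec:intro}

Hybrid automatic repeat request (HARQ) lets a transmitter that does not know its channel send redundancy in installments until the receiver acknowledges the packet. Without a secrecy requirement, the best way to do so is well understood. Incremental redundancy (INR) accumulates mutual information over the fading blocks, whereas repetition time diversity (RTD) accumulates only signal-to-noise ratio (SNR). INR is at least as good for every channel realization \cite{CT}.

An eavesdropper changes this picture, because it overhears each retransmission. Tang, Liu, Spasojevi\'c and Poor \cite{TLSP} combined HARQ with wire-tap codes \cite{Wyner,CK}. They introduced connection outage and secrecy outage, and maximized the throughput of secure INR and RTD under constraints on both. They found that INR is usually better, but that RTD can win when both constraints are strict. Tomasin and Laurenti \cite{TL} and Le Treust, Szczecinski and Labeau \cite{LSL} later improved INR by injecting fresh dummy messages during the session. All of these are achievability results for particular code families, and we know of no matching converse. Ergodic formulations \cite{GLE,RKA} allow unbounded delay and therefore address a different question.

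With a finite number of slots, the problem is a compound wire-tap problem \cite{LKPS}: one code must serve many legitimate receivers and resist many eavesdroppers. No code can beat the secrecy capacity of the worst pair. For parallel Gaussian channels, this pairwise bound is known to be attained when there is one eavesdropper \cite{KTW} or one legitimate receiver \cite{LPV}. In HARQ both channels are uncertain, and the general compound problem is much harder; see the discussion in \cite{GCP}.

In this paper, we show that the pairwise bound is nevertheless attained, for all legitimate receivers at once, against a wide family of eavesdropper classes. The most important example is an eavesdropper whose SNRs over the session sum to at most $s$. Let $C(\gamma)=\frac12\ln(1+\gamma)$, and let $h_1,h_2,\dots$ be the SNRs of the main channel. Our protocol delivers a message of rate $R$ after $m$ slots as soon as
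\begin{equation}\label{eq:intro}
\sum_{i=1}^m\big[C(h_i)-C(w)\big]^+>R,\qquad\text{where}\quad\sum_{i=1}^m\min(h_i,w)=s.
\end{equation}
If the left side is less than $R$, no secure protocol can deliver it, even with advance knowledge of the main channel. Thus the choice between INR and RTD is unnecessary. We also identify, for a linear cost, exactly which polymatroids of budgets admit such a code. We then return to the outage formulation of \cite{TLSP}. For every number of slots, we solve its throughput maximization over all protocols in the limit of a strict secrecy constraint. At a fixed secrecy outage target, our upper and lower bounds do not coincide, and we quantify the gap.

The code gives each slot a chain of nested descriptions. From each description, a receiver gains information in proportion to the eavesdropper's cost, up to a water level. Nested dummy messages shared by the slots protect all descriptions at once, and the receiver chooses which description to decode after seeing its channel. Several ingredients come from earlier work. Layering for unknown SNR is the broadcast approach \cite{SS}, and the mutual information curves of superposition codes were studied in \cite{BS}. Multilevel randomization with indirect decoding appears in \cite{CE}. In secret sharing, sums of ramp schemes \cite{FHKP} and the link between ideal schemes and matroids \cite{BD} are analogous to our two main results. The secrecy analysis uses a resolvability bound of the type in \cite{Hayashi}, and the converse uses reverse hypercontractivity as in \cite{LHV}.

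Section~\ref{sec:model} sets up the model. Section~\ref{sec:set} states the optimal secure channel set, and Section~\ref{sec:code} presents the code. Sections~\ref{sec:thru} and~\ref{sec:asym} treat outage and throughput. Section~\ref{sec:num} gives numerical examples, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\section{System Model and Preliminaries}\label{sec:model}

\subsection{System Model}

A session has at most $M$ slots of $N$ real symbols each. The number $M$ is fixed and $N\to\infty$. In slot $i$, the legitimate receiver and the eavesdropper observe
\begin{equation}
Y_i=\sqrt{h_i}\,X_i+\zeta_i\quad\text{and}\quad Z_i=\sqrt{g_i}\,X_i+\zeta_i',
\end{equation}
where the noise vectors are independent and standard Gaussian in $\R^N$. Every input obeys $\|X_i\|^2\le N$, so the gains $\hv=(h_1,\dots,h_M)$ and $\gv=(g_1,\dots,g_M)$ are SNRs. Each receiver knows its own gains. We write $\hv^{(m)}=(h_1,\dots,h_m,0,\dots,0)$ and $[M]=\{1,\dots,M\}$. Vector inequalities are componentwise, and information is measured in nats.

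Suppose that $\gv\le\hv$ and the inputs do not depend on the noise. Then $\Zv$ can be generated from $\Yv$ by scaling and adding noise. With this coupling, linear estimation of $Y_i$ from $Z_i$ gives the standard bounds \cite{LH}
\begin{equation}\label{eq:LH}
I(\Xv;\Yv|\Zv)\le\sum_i I(X_i;Y_i|\Zv),\qquad I(X_i;Y_i|\Zv)\le N\big[C(h_i)-C(g_i)\big].
\end{equation}

\subsection{Secure HARQ Protocols}

A \emph{protocol} of rate $R$ is a sequence of schemes indexed by $N$. The message $W$ is uniform on $\lceil e^{NR}\rceil$ values; our $R$ corresponds to $MR_s$ in \cite{TLSP}. The input $X_i$ depends on $W$, on private randomness, and on earlier feedback. After each slot, the receiver sends public feedback, which may be any randomized function of its observations. The whole transcript $F$ takes at most $e^{o(N)}$ values and determines the last slot $T\le M$. The receiver then outputs an estimate $\hat W$ or an erasure. We even allow both terminals to know $\hv$ in advance.

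For given gains, the delivery probability and the leakage rate are
\begin{equation}
a_N(m|\hv)=\Pr\{T\le m,\ \hat W=W\}\quad\text{and}\quad\Lc_N(\hv,\gv)=\frac1N I(W;Z_1,\dots,Z_T,F).
\end{equation}
The leakage is nondecreasing in $\gv$. A protocol is \emph{secure on} a set $\Sc$ if $\Lc_N(\hv,\gv)\to0$ for all $\hv$ and all $\gv\in\Sc$.

The protocols that we construct are of the simple kind used in \cite{TLSP}. A \emph{mother code} maps $W$ stochastically to $(X_1,\dots,X_M)$ without reference to $\hv$. Its blocks are sent in order until the receiver returns an ACK.

\subsection{Eavesdropper Classes}

A \emph{cost} is a convex function $\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$ that is not identically zero. Given a cost and budgets $f(A)\ge0$ for $A\subseteq[M]$, define the compact set
\begin{equation}\label{eq:S}
\Sc=\Big\{\gv\ge0:\ \sum_{i\in A}\varphi(C(g_i))\le f(A)\ \text{ for all }A\subseteq[M]\Big\}.
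\end{equation}
The choice $\varphi(u)=u$ limits the eavesdropper's mutual information, and $\varphi(u)=e^{2u}-1$ limits its received energy.

The function $f$ is \emph{almost entropic} if, for every $\epsilon>0$, there are $\kappa>0$ and finite-valued random variables $\Xi_1,\dots,\Xi_M$ with $|f(A)-\kappa H(\Xi_A)|\le\epsilon$ for all $A$. Such functions form a closed convex cone. Each is a \emph{polymatroid}: it is nondecreasing and submodular, and $f(\emptyset)=0$. Examples, for nonempty $A$, are:
\begin{itemize}
\item a total budget, $f(A)=s$ (take all $\Xi_i$ equal);
\item cumulative budgets, $f(A)=s_{\max A}$ with $s_1\le\dots\le s_M$ (let $\Xi_i$ consist of the first $i$ of $M$ independent variables);
\item per-slot budgets, $f(A)=\sum_{i\in A}s_i$ (take independent $\Xi_i$).
\end{itemize}

\section{The Optimal Secure Channel Set}\label{sec:set}

Define
\begin{equation}\label{eq:Delta}
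\Delta(\hv)=\min_{\gv\in\Sc}\sum_{i=1}^M\big[C(h_i)-C(g_i)\big]^+.
\end{equation}
This is the secrecy capacity against the worst eavesdropper in $\Sc$ when the code may be tailored to both channels. Our main result is that no tailoring is needed.

\begin{theorem}\label{thm:main}
Let $\varphi$ be a cost, let $f$ be almost entropic, and let $R>0$.
\begin{enumerate}
\item[(a)] There is a mother code of rate $R$, with an ACK rule that depends only on the gains observed so far, such that
\[
a_N(m|\hv)\to1\quad\text{whenever}\quad\Delta(\hv^{(m)})>R.
\]
Moreover, $I(W;Z_1,\dots,Z_M)\to0$, uniformly over $\gv\in\Sc$ and over all message distributions.
\item[(b)] Every protocol of rate $R$ that is secure on $\Sc$ satisfies
\[
a_N(m|\hv)\to0\quad\text{whenever}\quad\Delta(\hv^{(m)})<R.
\]
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Part (a) is proved in Appendix~\ref{app:ach}. Part (b) follows from Lemma~\ref{lem:conv} below, applied to the $\gv\in\Sc$ that attains $\Delta(\hv^{(m)})$.
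\end{IEEEproof}

\begin{lemma}\label{lem:conv}
For every protocol of rate $R$ there is a sequence $\epsilon_N\to0$ such that, for all $\hv$, $\gv$ and $m$,
\[
\Lc_N(\hv,\gv)\ge a_N(m|\hv)\Big(R-\sum_{i=1}^m\big[C(h_i)-C(g_i)\big]^+\Big)-\epsilon_N.
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:conv}.
\end{IEEEproof}

Apart from boundary cases, the protocol of Theorem~\ref{thm:main} minimizes the delivery time for each realization separately. It therefore needs no knowledge of the fading law of the main channel, and richer feedback cannot improve it. The theorem also gives the compound secrecy capacity, $\inf_{\hv\in\mathcal H}\Delta(\hv)$, for an arbitrary set $\mathcal H$ of legitimate receivers.

Two known codes are special cases. With $\varphi(u)=u$ and a total budget, $\Delta(\hv)=[\sum_iC(h_i)-s]^+$, which is the INR rule of \cite{TLSP}. With per-slot budgets, $\Delta$ is the rate of \cite{KTW}. In both cases the worst eavesdropper can be countered in the same way for every $\hv$. For a nonlinear cost and a shared budget, it moves with $\hv$, and this is the difficulty that the theorem overcomes.

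The hypothesis on $f$ is not an artifact of the proof.

\begin{theorem}\label{thm:nec}
Let $\varphi(u)=u$, let $f$ be a polymatroid, and let $R>0$. The following are equivalent.
\begin{enumerate}
\item[(i)] Some mother code of rate $R$ has $I(W;\Zv)/N\to0$ for every $\gv\in\Sc$, and vanishing error probability for every $\hv$ with $\Delta(\hv)>R$.
\item[(ii)] The function $f$ is almost entropic.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Theorem~\ref{thm:main} shows that (ii) implies (i). The other direction is proved in Appendix~\ref{app:nec}.
\end{IEEEproof}

Some polymatroids on four elements are not almost entropic \cite{ZY}. Hence, already for $M=4$, there are eavesdropper classes for which no single code meets the pairwise bound.

\section{Secure HARQ with Nested Wyner Codes}\label{sec:code}

\subsection{Construction}

We first attach a price $\theta\ge0$ to the eavesdropper's cost. With $\varphi'$ the right derivative, let
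\begin{equation}\label{eq:J}
J_\theta(\gamma)=\min_{0\le u\le C(\gamma)}\big\{C(\gamma)-u+\theta\varphi(u)\big\}=\int_0^{C(\gamma)}\min\{1,\theta\varphi'(u)\}\,du.
\end{equation}
The two expressions agree because $\varphi'$ is nondecreasing. For $\gamma\le\gamma'$,
\begin{equation}\label{eq:Jprop}
J_\theta(\gamma)\le\theta\varphi(C(\gamma))\quad\text{and}\quad 0\le J_\theta(\gamma')-J_\theta(\gamma)\le C(\gamma')-C(\gamma).
\end{equation}
For $\tv\in[0,\infty)^M$, let $\hat f(\tv)=\int_0^\infty f(\{i:\theta_i>t\})\,dt$. This function is continuous, and it is convex because $f$ is submodular \cite{Lovasz}.

\begin{lemma}\label{lem:dual}
For every $\hv$,
\[
\Delta(\hv)=\sup_{\tv\ge0}\Big\{\sum_iJ_{\theta_i}(h_i)-\hat f(\tv)\Big\}.
\]
\end{lemma}
\begin{IEEEproof}
On the box $0\le u_i\le C(h_i)$, consider
\[
\Phi(\uv,\tv)=\sum_i\big[C(h_i)-u_i+\theta_i\varphi(u_i)\big]-\hat f(\tv).
\]
If $\sum_{i\in A}\varphi(u_i)\le f(A)$ for all $A$, then integrating over the level sets of $\tv$ gives $\sum_i\theta_i\varphi(u_i)\le\hat f(\tv)$. In that case $\sup_\tv\Phi=\sum_i[C(h_i)-u_i]$. If some $A$ violates its budget, large multiples of its indicator vector give $\sup_\tv\Phi=\infty$. Since $\Sc$ is closed under decreasing a coordinate, $\min_\uv\sup_\tv\Phi=\Delta(\hv)$. The function $\Phi$ is continuous, convex in $\uv$ and concave in $\tv$, and the box is compact. The minimax theorem \cite{Sion} and (\ref{eq:J}) complete the proof.
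\end{IEEEproof}

The next lemma shows that the curves $J_\theta$ can all be realized as mutual informations of one chain of descriptions of one input.

\begin{lemma}\label{lem:chain}
Let $0<\theta_1<\dots<\theta_L$, $\Gamma<\infty$ and $\epsilon>0$. There are an integer $n$ and finite-valued random variables $V_1,\dots,V_L$ and $X\in\R^n$ with the following properties. Each $V_\ell$ with $\ell<L$ is a function of $V_{\ell+1}$, the power satisfies $\E\|X\|^2<n$, and
\[
\Big|\frac1nI(V_\ell;\sqrt\gamma X+\zeta)-J_{\theta_\ell}(\gamma)\Big|\le\epsilon\quad\text{for all $\ell$ and all }\gamma\in[0,\Gamma].
\]
Here $\zeta$ is an independent standard Gaussian vector.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:chain}.
\end{IEEEproof}

The mother code uses the prices $\theta_\ell=\ell\delta$ for a small $\delta$. Each slot carries an independent superposition code along the chain $V_1,\dots,V_L$. Level $\ell$ is indexed by $W$ and by the dummy messages of levels $1,\dots,\ell$. The dummy messages of one level are correlated across slots, so that their joint rate on a set $A$ of slots is about $\delta f(A)$.

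If slot $i$ is cut at price $\theta_i$, the dummy messages up to the cuts have total rate about $\hat f(\tv)$. By (\ref{eq:Jprop}), this covers what any eavesdropper in $\Sc$ learns about the descriptions up to those cuts. The legitimate receiver picks the cuts that are best for its own gains and treats the remaining levels as noise. By Lemma~\ref{lem:dual}, it is left with the rate $\Delta(\hv)$.

\subsection{The Water-Filling Protocol}

Consider the energy budget $\Sc=\{\gv:\sum_ig_i\le s\}$, and write $\Delta_s$ for the corresponding function (\ref{eq:Delta}). If $\sum_ih_i\le s$, then $\Delta_s(\hv)=0$. Otherwise, by concavity of $C$, the worst eavesdropper has $g_i=\min(h_i,w)$, where $\sum_i\min(h_i,w)=s$. Hence
\begin{equation}\label{eq:wf}
\Delta_s(\hv)=\sum_i\big[C(h_i)-C(w)\big]^+,
\end{equation}
which gives the rule (\ref{eq:intro}). The best price is $C'(w)$ in every slot. The corresponding curve $J_\theta$ is linear in the SNR below $w$, as in SNR accumulation, and follows $C$ above $w$, as in mutual information accumulation.

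To guarantee secrecy on this class, the INR code of \cite{TLSP} needs the dummy rate $MC(s/M)$, and the RTD code needs $C(s)$. The next result compares the rates that the three codes deliver.

\begin{corollary}\label{cor:dom}
For every $\hv$,
\[
\Delta_s(\hv)\ge\max\Big\{\sum_iC(h_i)-MC(s/M),\ \ C\Big(\sum_ih_i\Big)-C(s)\Big\}.
\]
\end{corollary}
\begin{IEEEproof}
Let $\gv\le\hv$ attain $\Delta_s(\hv)$. Concavity gives $\sum_iC(g_i)\le MC(s/M)$, which proves the first bound. The second follows from
\[
\prod_i\frac{1+h_i}{1+g_i}\ge1+\frac{\sum_i(h_i-g_i)}{1+\sum_ig_i}=\frac{1+\sum_ih_i}{1+\sum_ig_i}.
\]
\end{IEEEproof}

A session of either RTD or the water-filling protocol is secure when $g_1+\dots+g_T\le s$, and the water-filling session never ends later, apart from boundary cases. It therefore matches or improves on RTD in throughput, connection outage and secrecy outage at the same time.

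\section{Secrecy Throughput of HARQ Protocols}\label{sec:thru}

Now let the gains be random. The vector $\Hv$ has an arbitrary distribution. The entries of $\Gv$ are independent and identically distributed (i.i.d.) and independent of $\Hv$. Let
\[
\Lambda(\gamma)=-\ln\Pr\{G_1>\gamma\}
\]
be their cumulative hazard function. We assume that $\Lambda(\gamma)=\varphi(C(\gamma))$ for a cost $\varphi$. This holds whenever $\Lambda$ is finite and convex with $\Lambda(0)=0$. It covers Rayleigh and Rician fading and Nakagami fading with parameter at least one, with or without maximal-ratio combining.

Let $a(m)=\lim_N\E[a_N(m|\Hv)]$, passing to a subsequence if necessary. As in \cite{TLSP}, a failed session is charged $M$ slots. The connection outage probability and the throughput are then
\begin{equation}\label{eq:eta}
P_e=1-a(M)\quad\text{and}\quad\eta=\frac{R\,a(M)}{M-\sum_{m<M}a(m)}.
\end{equation}
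Both improve when any $a(m)$ increases. The secrecy outage probability is
\[
P_s=\sup_{\delta>0}\limsup_{N\to\infty}\Pr\{\Lc_N(\Hv,\Gv)>\delta\}.
\]

\begin{theorem}\label{thm:out}
Let $\sigma>0$, and let $\Delta$ be defined by the class $\Sc=\{\gv:\sum_i\Lambda(g_i)\le\sigma\}$.
\begin{enumerate}
\item[(a)] For every $R>0$, the protocol of Theorem~\ref{thm:main} has
\[
a(m)\ge\Pr\{\Delta(\Hv^{(m)})>R\}\quad\text{and}\quad P_s\le Q_M(\sigma):=e^{-\sigma}\sum_{k=0}^{M-1}\frac{\sigma^k}{k!}.
\]
\item[(b)] Every protocol of rate $R$ has
\[
a(m)\le\Pr\{\Delta(\Hv^{(m)})\ge R\}+e^\sigma P_s.
\]
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
The variables $\Lambda(G_i)$ are i.i.d.\ standard exponential, so $\Pr\{\Gv\notin\Sc\}=Q_M(\sigma)$. Part (a) now follows from Theorem~\ref{thm:main}(a) and dominated convergence.

For (b), fix $\delta,\mu>0$. Let $\mathcal B_N$ be the set of $\hv$ for which $\Pr\{\Lc_N(\hv,\Gv)>\delta\}\ge e^{-\sigma}$. Markov's inequality gives $\limsup_N\Pr\{\Hv\in\mathcal B_N\}\le e^\sigma P_s$. For each $\gv\in\Sc$,
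\[
\Pr\{\Gv\ge\gv\}=e^{-\sum_i\Lambda(g_i)}\ge e^{-\sigma}.
\]
Since leakage is monotone, every $\hv\notin\mathcal B_N$ satisfies $\Lc_N(\hv,\gv)\le\delta$ for all $\gv\in\Sc$. If in addition $\Delta(\hv^{(m)})\le R-\mu$, Lemma~\ref{lem:conv} gives $a_N(m|\hv)\le(\delta+\epsilon_N)/\mu$. Hence
\[
a(m)\le\Pr\{\Delta(\Hv^{(m)})>R-\mu\}+e^\sigma P_s+\delta/\mu.
\]
Let $\delta\to0$ and then $\mu\to0$.
\end{IEEEproof}

To interpret the theorem, take any protocol with $P_s\le\xi_s$, and choose
\begin{equation}\label{eq:sigma}
\sigma=\ln(1/\xi_s)-\ln\ln(1/\xi_s).
\end{equation}
At any smaller rate, our protocol matches all of its delivery probabilities to within $1/\ln(1/\xi_s)$. Its secrecy outage probability is $O(\xi_s\ln^M(1/\xi_s))$, which has the same exponent as $\xi_s$. This comparison is uniform over the rate and over both fading laws.

One may instead require a secrecy outage probability of at most $\xi_s$ conditionally on each $\hv$. Then, for any $\sigma<\ln(1/\xi_s)$, each $\hv$ lies outside $\mathcal B_N$ for all large $N$. The term $e^\sigma P_s$ in part (b) can be dropped in that case.

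\section{Asymptotic Analysis}\label{sec:asym}

We now solve the throughput maximization of \cite{TLSP}, extended to all protocols, under a strict secrecy constraint. The number $M$ stays fixed. Let the eavesdropper undergo Rayleigh fading with mean SNR $\bar\nu$, so that $\Lambda(\gamma)=\gamma/\bar\nu$. The relevant parameter is $s=\bar\nu\ln(1/\xi_s)$, the energy against which the code must guard, and we hold it fixed as $\xi_s\to0$.

\begin{theorem}\label{thm:lim}
Fix $s>0$, $\xi_e\in[0,1)$, and the distribution of $\Hv$. Let $\eta^*(\xi_s)$ be the supremum of the throughput over all rates and protocols with $P_e\le\xi_e$ and $P_s\le\xi_s$, when $\bar\nu=s/\ln(1/\xi_s)$. Put $p_m(R)=\Pr\{\Delta_s(\Hv^{(m)})\ge R\}$, with $\Delta_s$ as in (\ref{eq:wf}). Then
\[
\lim_{\xi_s\to0}\eta^*(\xi_s)=\sup_{R>0:\ p_M(R)\ge1-\xi_e}\ \frac{R\,p_M(R)}{M-\sum_{m<M}p_m(R)},
\]
where an empty supremum is zero. The water-filling protocol attains this limit.
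\end{theorem}
\begin{IEEEproof}
The class in Theorem~\ref{thm:out} is the energy budget $\bar\nu\sigma$. Since $C'\le1/2$, we have $|\Delta_{s'}-\Delta_s|\le|s'-s|/2$.

For the lower bound, choose $\sigma$ with $Q_M(\sigma)=\xi_s$. Then $\bar\nu\sigma\to s$. Take a feasible $R$ and any $R'\in(0,R)$. For small $\xi_s$, Theorem~\ref{thm:out}(a) at rate $R'$ gives $a(m)\ge p_m(R)$ for all $m$. Now use (\ref{eq:eta}) and let $R'\to R$.

For the upper bound, choose $\sigma$ by (\ref{eq:sigma}). Then $\bar\nu\sigma\to s$ and $e^\sigma\xi_s\to0$. By Theorem~\ref{thm:out}(b), every feasible protocol of rate $R$ satisfies $a(m)\le p_m(R-o(1))+o(1)$, uniformly. Because $a(M)\ge1-\xi_e>0$, the feasible rates stay bounded. Along a sequence of nearly optimal protocols, we may therefore assume $R\to R_0$. If $R_0=0$, the throughput tends to zero. Otherwise, since $p_m$ is nonincreasing and left-continuous, $\limsup a(m)\le p_m(R_0)$. Thus $R_0$ is feasible, and (\ref{eq:eta}) gives the bound.
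\end{IEEEproof}

\section{Numerical Results}\label{sec:num}

Table~\ref{tab:rates} evaluates (\ref{eq:wf}) and the two bounds of Corollary~\ref{cor:dom}. RTD is optimal when a single slot is active, and INR is optimal when all slots are strong. When a session mixes strong and weak slots, both lose.

\begin{table}[ht]
\centering
\caption{Largest deliverable rate $R$, in bits, for $M=4$ and energy budget $s=60$}\label{tab:rates}
\begin{tabular}{lccc}
\hline
Main channel SNRs & INR & RTD & Water-filling (optimal)\\
\hline
$(255,0,0,0)$ & 0 & 1.03 & 1.03\\
$(0,0,255,255)$ & 0 & 1.53 & 3.05\\
$(3,255,3,255)$ & 2.00 & 1.54 & 3.19\\
$(255,255,255,255)$ & 8.00 & 2.03 & 8.00\\
\hline
\end{tabular}
\end{table}

The loss can be arbitrarily large. Let $M=2k$, and let $k$ slots have SNR $s^2$ while the others have SNR zero. As $s\to\infty$, the rate of INR stays bounded and that of RTD grows as $\frac12\ln s$. The optimal rate grows as $\frac k2\ln s$.

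The gap left by Theorem~\ref{thm:out} can be expressed in decibels. Consider a Rayleigh eavesdropper and the secrecy outage constraint conditional on each $\hv$. Our protocol matches any competitor once $\bar\nu$ is reduced by any factor exceeding $Q_M^{-1}(\xi_s)/\ln(1/\xi_s)$. For $\xi_s=10^{-6}$, this factor is about $0.8$~dB when $M=2$ and $1.9$~dB when $M=4$. For each $M$, it tends to $0$~dB as $\xi_s\to0$.

\section{Conclusions and Future Directions}\label{sec:concl}

We have constructed a secure HARQ protocol that is optimal for every fading realization, against any eavesdropper class defined by a convex cost and almost entropic budgets. It needs only ACK/NACK feedback, yet it matches a transmitter that knows the main channel. Under an energy budget, it replaces INR and RTD by a water-filling rule, and it maximizes the throughput when the secrecy outage constraint is strict.

Three questions remain. First, at a fixed secrecy outage target, the best secure set need not be a level set of the hazard function, and we have not found the exact optimum. Second, our protocols use a fixed power limit in each slot and treat each session separately. Power control and keys carried between sessions lead to different problems. Third, the construction uses random binning and random coding, and an efficient version would be of practical interest.

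\appendices

\section{Proof of Lemma~\ref{lem:conv}}\label{app:conv}

We use Borell's reverse hypercontractive inequality \cite{Borell} in the following form; see also \cite{LHV}. If $\zeta$ and $\zeta''$ are independent standard Gaussian vectors, $\psi$ is measurable with values in $[0,1]$, and $0<\epsilon<1$, then
\begin{equation}\label{eq:rhc}
\E\Big[\ln\E\big[\psi(\sqrt{1-\epsilon}\,\zeta+\sqrt\epsilon\,\zeta'')\,\big|\,\zeta\big]\Big]\ge\frac1\epsilon\ln\E[\psi(\zeta)].
\end{equation}
This is the inequality between the norms of orders $0$ and $\epsilon$, combined with $\psi^\epsilon\ge\psi$.

\begin{IEEEproof}
Fix $\hv$, $\gv$ and $m$, and put $D=\sum_{i\le m}[C(h_i)-C(g_i)]^+$. Let $\Omega$ consist of $W$ and the transmitter's randomness. Let $E$ be the indicator of $\{T\le m,\hat W=W\}$. A \emph{cell} is an event $c=\{F=\mathsf f,E=1\}$ of probability $\pi_c>0$. Conditioning on the binary variable $E$ adds at most $\ln2$ to a mutual information, so
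\begin{equation}\label{eq:cells}
N\Lc_N(\hv,\gv)\ge\sum_c\pi_c\,I(W;Z_1,\dots,Z_T|c)-\ln2.
\end{equation}

Within a cell, $T$ equals a constant $t\le m$, and the inputs are a function $x(\Omega)$ of $\Omega$ alone. The eavesdropper's noise remains standard Gaussian and independent of $\Omega$. Let $\psi_w(y)$ be the probability that the receiver, given the outputs $y=(y_1,\dots,y_t)$, produces the transcript $\mathsf f$ and the estimate $w$. Then $\sum_w\psi_w\le1$, and
\[
\Pr\{c|\Omega\}=\E\big[\psi_W(\sqrt{\hv}\,x(\Omega)+\zeta)\,\big|\,\Omega\big],
\]
where the gains act slot by slot.

Draw $\Omega$ from its law given $c$. Using fresh noise, define
\[
\tilde Y=\sqrt{\hv/(1-\epsilon)}\,x(\Omega)+\zeta\quad\text{and}\quad\tilde\psi_w(y)=\E\big[\psi_w(\sqrt{1-\epsilon}\,y+\sqrt\epsilon\,\zeta'')\big].
\]
Since $\sum_w\tilde\psi_w\le1$, inequality (\ref{eq:rhc}) gives
\[
H(W|\tilde Y,c)\le\E\big[-\ln\tilde\psi_W(\tilde Y)\,\big|\,c\big]\le\frac1\epsilon\E\big[-\ln\Pr\{c|\Omega\}\,\big|\,c\big]\le\frac1\epsilon\ln\frac1{\pi_c}.
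\]
The last step holds because $\E[\ln(\Pr\{c|\Omega\}/\pi_c)\,|\,c]$ is a relative entropy. Also, $H(W|c)\ge NR-\ln(1/\pi_c)$.

Lower each $g_i$ to $\min\{g_i,h_i/(1-\epsilon)\}$, which can only reduce the leakage, and apply (\ref{eq:LH}) to $\tilde Y$. We obtain
\[
I(W;Z_1,\dots,Z_t|c)\ge N(R-D)-\frac{MN}2\ln\frac1{1-\epsilon}-\Big(1+\frac1\epsilon\Big)\ln\frac1{\pi_c}.
\]
Now $\sum_c\pi_c=a_N(m|\hv)$. Moreover, $\sum_c\pi_c\ln(1/\pi_c)\le B_N$, where $B_N=o(N)$ is the logarithm of twice the number of transcripts. Substituting into (\ref{eq:cells}) with $\epsilon=\sqrt{B_N/N}$ proves the lemma.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:chain}}\label{app:chain}

\begin{IEEEproof}
It suffices to construct $X$ with $\E\|X\|^2=n$. By (\ref{eq:Jprop}), scaling $X$ by a factor slightly below one then costs an arbitrarily small error.

\subsubsection{Residual Power}
For $t\ge0$, put
\[
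\alpha_\ell(t)=\big[1-\theta_\ell\varphi'(C(t))\big]^+\quad\text{and}\quad p_\ell(t)=\frac{\alpha_\ell(t)}{1+t(1-\alpha_\ell(t))}.
\]
By convexity of $\varphi$, the function $\alpha_\ell(t)$ is nonincreasing in both $t$ and $\ell$. Hence so is $p_\ell(t)\in[0,1]$. Since $p_\ell/(1+tp_\ell)=\alpha_\ell/(1+t)$, (\ref{eq:J}) becomes
\begin{equation}\label{eq:resid}
C(\gamma)-J_{\theta_\ell}(\gamma)=\int_0^\gamma\frac{p_\ell(t)}{2(1+tp_\ell(t))}\,dt.
\end{equation}

Split the power into $q$ equal layers. For $k=1,\dots,q$, let
\[
r_k(\gamma)=C(\gamma k/q)-C(\gamma(k-1)/q),\qquad b_{\ell k}=\sup\{t\in[0,\Gamma]:p_\ell(t)\ge k/q\},
\]
with $\sup\emptyset=0$. The thresholds $b_{\ell k}$ are nonincreasing in both indices. For $\gamma\le\Gamma$, the sum $\sum_kr_k(\min\{\gamma,b_{\ell k}\})$ equals the integral in (\ref{eq:resid}) with $p_\ell$ replaced by $\lfloor qp_\ell\rfloor/q$. Therefore
\begin{equation}\label{eq:layers}
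\Big|\sum_kr_k(\min\{\gamma,b_{\ell k}\})-C(\gamma)+J_{\theta_\ell}(\gamma)\Big|\le\frac\Gamma{2q}.
\end{equation}
Fix $q$ so that the right side is at most $\epsilon/4$.

\subsubsection{Finite Layers}
Let $U_1,\dots,U_q$ be independent scalars of variance $1/q$, each a scaled sum of many independent random signs. Let $Y_\gamma$ be the output at SNR $\gamma$ for the input $\sum_kU_k$. Define
\[
e_k(\gamma)=H(U_k|Y_\gamma,U_{>k}),
\]
which is nonincreasing in $\gamma$.

As the number of signs grows, the mutual information of the input $U_1+\dots+U_k$ at SNR $\gamma$ tends to $C(\gamma k/q)$. This follows from the central limit theorem, lower semicontinuity, and the Gaussian upper bound. The convergence is uniform on $[0,\Gamma]$, because the functions are monotone and the limit is continuous. We may therefore fix the layers so that
\begin{equation}\label{eq:clt}
\big|e_k(0)-e_k(\gamma)-r_k(\gamma)\big|\le\frac\epsilon{8q}\quad\text{for all $k$ and all }\gamma\in[0,\Gamma].
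\end{equation}

\subsubsection{Nested Binning}
Take $n$ i.i.d.\ copies of the layers, and let $X=\sum_kU_k^n$. Assign to each possible value of $U_k^n$ a string of independent fair bits. Let $B_{\ell k}$ be the first $\lceil n(e_k(b_{\ell k})+\epsilon')/\ln2\rceil$ bits assigned to $U_k^n$. These lengths are nondecreasing in $\ell$, so $V_\ell=(B_{\ell1},\dots,B_{\ell q})$ is a function of $V_{\ell+1}$. By the Slepian--Wolf random binning argument \cite{SW} and Fano's inequality, the strings can be fixed so that
\begin{equation}\label{eq:sw}
H(U_k^n|Y_{b_{\ell k}}^n,U_{>k}^n,B_{\ell k})=o(n)\quad\text{for all }\ell,k.
\end{equation}

Fix $\ell$ and abbreviate $b_k=b_{\ell k}$, $B_k=B_{\ell k}$ and $U=(U_1^n,\dots,U_q^n)$. We claim that, uniformly in $\gamma\in[0,\Gamma]$,
\begin{equation}\label{eq:claim}
\Big|\frac1nH(U|Y_\gamma^n,V_\ell)-\sum_k\big[e_k(\gamma)-e_k(b_k)\big]^+\Big|\le q\epsilon'+o(1).
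\end{equation}

For the upper bound, use $H(U|Y_\gamma^n,V_\ell)\le\sum_kH(U_k^n|Y_\gamma^n,U_{>k}^n,B_k)$. If $\gamma\ge b_k$, the $k$th term is $o(n)$ by (\ref{eq:sw}). If $\gamma<b_k$, generate $Y_\gamma^n$ by degrading $Y_{b_k}^n$. The $k$th term is then at most $o(n)$ plus
\[
I(U_k^n;Y_{b_k}^n|Y_\gamma^n,U_{>k}^n,B_k)\le I(U_k^n;Y_{b_k}^n|Y_\gamma^n,U_{>k}^n)=n\big[e_k(\gamma)-e_k(b_k)\big],
\]
where the inequality holds because $B_k$ is a function of $U_k^n$.

For the lower bound, monotonicity of the thresholds gives $\{k:b_k>\gamma\}=\{1,\dots,j\}$ for some $j\ge0$. Conditioning on $U_{>j}^n$, which determines $B_{>j}$, we get
\begin{align*}
H(U|Y_\gamma^n,V_\ell)&\ge H(U_{\le j}^n|Y_\gamma^n,U_{>j}^n)-H(B_{\le j})\\
&\ge n\sum_{k\le j}\big[e_k(\gamma)-e_k(b_k)-\epsilon'\big]-q\ln2.
\end{align*}
This proves (\ref{eq:claim}).

Subtracting (\ref{eq:claim}) at $\gamma$ from (\ref{eq:claim}) at $0$ shows that $\frac1nI(U;Y_\gamma^n|V_\ell)$ is within $2q\epsilon'+o(1)$ of
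\[
\sum_k\big[e_k(0)-e_k(\min\{\gamma,b_k\})\big].
\]
Finally, $I(V_\ell;Y_\gamma^n)=I(U;Y_\gamma^n)-I(U;Y_\gamma^n|V_\ell)$ and $I(U;Y_\gamma^n)=n\sum_k[e_k(0)-e_k(\gamma)]$. Combining these with (\ref{eq:layers}) and (\ref{eq:clt}) proves the lemma for small $\epsilon'$ and large $n$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:main}(a)}\label{app:ach}

\begin{IEEEproof}
Fix a margin $\mu>0$ and put $\epsilon=\mu/(40M)$. We first construct a code for all $\hv$ with $\Delta(\hv)\ge R+\mu$.

\subsubsection{Reduction to Finitely Many Channels}
Choose $\Gamma$ so that $C(\Gamma)$ is a multiple of $\epsilon$ and
\[
C(\Gamma)\ge R+\mu+\max_{\gv\in\Sc,\,i}C(g_i).
\]
Call $\gamma\le\Gamma$ a grid point if $C(\gamma)$ is a multiple of $\epsilon$. Round each $\gv\in\Sc$ up to a grid vector $\hat\gv$. For $\hv$ with $\Delta(\hv)\ge R+\mu$, let $\hat\hv$ be the largest grid vector below it. Then $\Delta(\hat\hv)\ge R+\mu/2$. Indeed, rounding loses at most $M\epsilon$ when $\hv\le\Gamma\mathbf 1$, and a coordinate equal to $\Gamma$ suffices by itself. Any receiver can degrade its own channel, so it is enough to treat the finitely many vectors $\hat\hv$ and $\hat\gv$.

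By Lemma~\ref{lem:dual} and continuity, we can choose a nearly optimal rational $\tv$ for each $\hat\hv$. Hence there are $\delta>0$ and $L\ge1$ such that each $\hat\hv$ has a depth vector $\dv\in\{0,\dots,L\}^M$ with
\begin{equation}\label{eq:depth}
\sum_iJ_{\delta d_i}(\hat h_i)-\hat f(\delta\dv)\ge R+\mu/4.
\end{equation}

Apply Lemma~\ref{lem:chain} with $\theta_\ell=\ell\delta$, and let $V_0$ be constant. We take $N=nN'$; for other $N$, fewer than $n$ symbols per slot stay idle. Choose $\kappa$ and $\Xi_1,\dots,\Xi_M$ with $|f(A)-\kappa H(\Xi_A)|\le\epsilon/(L\delta)$ for all $A$. For any depth vector $\dv$, put $A_\ell=\{i:d_i\ge\ell\}$. Then
\begin{equation}\label{eq:Hd}
\hat f(\delta\dv)=\delta\sum_{\ell=1}^Lf(A_\ell),\quad\text{and}\quad H_\dv:=\kappa\delta\sum_{\ell=1}^LH(\Xi_{A_\ell})\ \text{ satisfies }\ |H_\dv-\hat f(\delta\dv)|\le\epsilon.
\end{equation}

\subsubsection{Code Construction}
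The transmitter draws independent dummy messages $K=(K_0,K_1,\dots,K_L)$. The message $K_0$ is uniform on $N_0=\lceil e^{(2M+2)\epsilon N}\rceil$ values. For $\ell\ge1$, the message $K_\ell=(K_{\ell1},\dots,K_{\ell M})$ consists of $\lceil\kappa\delta N\rceil$ i.i.d.\ copies of $(\Xi_1,\dots,\Xi_M)$.

Start with $2\lceil e^{NR}\rceil$ messages $w$. For each slot $i$, each level $\ell\ge1$, and each tuple $(w,k_0,k_{1i},\dots,k_{\ell i})$, draw a codeword $v_{\ell i}$ of length $N'$. It is generated from its parent $v_{\ell-1,i}$ through the memoryless channel $P_{V_\ell|V_{\ell-1}}$. All draws are conditionally independent. In slot $i$, the transmitter passes the codeword $v_{Li}$ selected by $(W,K)$ through the memoryless channel $P_{X|V_L}$ and sends the result.

For given gains, a depth vector $\dv$, and outputs $y_1,\dots,y_M$, define
\[
\imath_\dv=\sum_i\ln\frac{P(y_i|v_{d_ii})}{P(y_i)}\quad\text{and}\quad\pi_\dv(k)=\prod_{\ell=1}^L\Pr\{K_{\ell,A_\ell}=k_{\ell,A_\ell}\}.
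\]
Here the densities are the $N'$-fold products induced by Lemma~\ref{lem:chain}, and terms with $d_i=0$ vanish. Over the ensemble, for the transmitted codewords, $\imath_\dv$ is a sum of $N'$ i.i.d.\ terms and is independent of $K$. These terms have a finite mean, and they are bounded above because the $V_\ell$ are finite-valued.

\subsubsection{Secrecy Analysis}
Fix $w$ and $\hat\gv$, and let $P^*=\prod_iP(z_i)$. The density of $\Zv$ given $w$ is an average over dummy values $k'$. Condition on the actual $K$, on its codewords, and on $\Zv$. We average the term of $k'$, divided by $P^*$, over all other codewords.

If $k_0'\ne K_0$, this average is $1$. If $k_0'=K_0$, let $d_i$ be the number of initial levels on which $k'_{\ell i}=K_{\ell i}$. The average is then $e^{\imath_\dv}$, and the values $k'$ with this pattern have total probability at most $\pi_\dv(K)/N_0$. Jensen's inequality gives, for $0<\rho\le1$,
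\begin{equation}\label{eq:soft}
\E\,D(P_{\Zv|w}\|P^*)\le\E\ln\Big(1+\sum_{\dv\ne0}\frac{\pi_\dv(K)e^{\imath_\dv}}{N_0}\Big)\le\frac1\rho\sum_{\dv\ne0}\E\Big[\Big(\frac{\pi_\dv(K)e^{\imath_\dv}}{N_0}\Big)^\rho\Big].
\end{equation}

Let $\gv\in\Sc$ be a vector that rounds to $\hat\gv$. By Lemma~\ref{lem:chain}, (\ref{eq:Jprop}) and (\ref{eq:S}),
\[
\frac{\E[\imath_\dv]}N\le\sum_i\delta d_i\,\varphi(C(g_i))+2M\epsilon=\delta\sum_\ell\sum_{i\in A_\ell}\varphi(C(g_i))+2M\epsilon\le\hat f(\delta\dv)+2M\epsilon.
\]
Together with (\ref{eq:Hd}), this shows that $\ln(\pi_\dv(K)e^{\imath_\dv}/N_0)$ has mean at most $-\epsilon N$. Each expectation on the right of (\ref{eq:soft}) factors over independent copies. It therefore equals $\exp(N\chi(\rho)+O(1))$, where $\chi(0)=0$ and $\chi'(0+)\le-\epsilon$. For a small fixed $\rho$, the bound (\ref{eq:soft}) decays exponentially in $N$.

\subsubsection{Error Analysis}
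Fix $\hat\hv$ and its depth vector from (\ref{eq:depth}). Put $\tau=R+H_\dv+(2M+4)\epsilon$. The receiver outputs $w$ if it is the only message for which some $k$ satisfies
\[
\pi_\dv(k)\ge e^{-N(H_\dv+\epsilon)}\quad\text{and}\quad\imath_\dv>N\tau.
\]

For the transmitted codewords, Lemma~\ref{lem:chain}, (\ref{eq:depth}) and (\ref{eq:Hd}) give
\[
\E[\imath_\dv]/N\ge R+H_\dv+(9M-1)\epsilon>\tau.
\]
They pass both tests with probability tending to one, by the law of large numbers.

The codewords of any other message are independent of the outputs, so each tuple of them has $\imath_\dv>N\tau$ with probability at most $e^{-N\tau}$. The tested codewords depend on $k$ only through $k_0$ and $(k_{\ell,A_\ell})_\ell$. The number of tested tuples is thus at most
\[
2\lceil e^{NR}\rceil N_0\,e^{N(H_\dv+\epsilon)}=O(e^{N(\tau-\epsilon)}).
\]
Hence the error probability tends to zero.

\subsubsection{Expurgation and the ACK Rule}
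Since $\E\|X\|^2<n$, the ensemble probability that some slot violates the power constraint is exponentially small. For a codebook and a message $w$, let $e_w$ be the sum of the error probabilities over all $\hat\hv$. Let $t_w$ be the probability of a power violation, plus the sum over all $\hat\gv$ of the total variation distances between $P_{\Zv|w}$ and $P^*$. By the preceding steps and Pinsker's inequality, the average of $e_w+N^2t_w$ over messages and codebooks tends to zero.

Fix a codebook that is no worse than this average, and keep the better half of its messages. Let the transmitter send zero in any slot that would violate the power constraint. Every remaining message now has vanishing error probability. Its output law at the eavesdropper is within total variation distance $o(N^{-2})$ of $P^*$.

For any message distribution, we can therefore couple $\Zv$ with $\Zv^*\sim P^*$, independent of $W$, so that $t:=\Pr\{\Zv\ne\Zv^*\}=o(N^{-2})$. With $H_2$ the binary entropy function,
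\[
I(W;\Zv)\le H_2(t)+t\ln\lceil e^{NR}\rceil\to0.
\]

Finally, let $\mu=\mu_N$ tend to zero slowly enough that these conclusions persist. The receiver sends an ACK after the first slot $m$ with $\Delta(\hv^{(m)})\ge R+\mu_N$, and decodes for the gain vector $\hv^{(m)}$. Slots of zero gain contribute nothing to $\imath_\dv$, so the unsent blocks are not needed. The feedback depends only on $\hv$ and reveals nothing about $W$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:nec}}\label{app:nec}

We use a result of Mat\'u\v s and Csirmaz \cite{MC}: if a set function $\rho$ is almost entropic, then so is its \emph{tight part}
\[
A\mapsto\rho(A)-\sum_{i\in A}\big[\rho([M])-\rho([M]\setminus\{i\})\big].
\]

\begin{IEEEproof}
Assume (i). Let $\Yv[\uv]$ denote the output at the gains $e^{2u_i}-1$, and couple the outputs at ordered gains by degradation. Put
\[
\Psi(\uv)=\frac1NI(\Xv;\Yv[\uv])\quad\text{and}\quad\Psi_W(\uv)=\frac1NI(\Xv;\Yv[\uv]\,|\,W).
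\]
Their difference is $I(W;\Yv[\uv])/N$. We show that $\Psi_W(b\mathbf 1_A)\to f(A)$ for all $A$, where $b=f([M])+R$.

Fix a nonempty $A$. Because $f$ is a polymatroid, the greedy algorithm gives a vector $\uv\ge0$, supported on $A$, that meets all budgets and has $\sum_iu_i=f(A)$. Let $\vv=\uv+(R/|A|)\mathbf 1_A$. The code is secure at $\uv$ and decodable at $\vv+t\mathbf 1_A$ for every $t>0$. Fano's inequality and (\ref{eq:LH}), with $t\to0$, give
\[
\big[\Psi(\vv)-\Psi(\uv)\big]-\big[\Psi_W(\vv)-\Psi_W(\uv)\big]\to R.
\]
The first bracket is at most $R$ by (\ref{eq:LH}), and the second is nonnegative. Hence
\begin{equation}\label{eq:tight}
\Psi(\vv)-\Psi(\uv)\to R\quad\text{and}\quad\Psi_W(\vv)-\Psi_W(\uv)\to0.
\end{equation}

Raising the gains from $\uv$ to $\vv$ is equivalent to adding one independent observation, with positive gain in each slot of $A$. A fixed number $j$ of such observations raises the gains above those of $b\mathbf 1_A$. They are conditionally independent given $\Xv$, so together they add at most $j$ times the information of one. By (\ref{eq:tight}) and secrecy at $\uv$,
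\begin{equation}\label{eq:sat}
\Psi_W(b\mathbf 1_A)=\Psi_W(\uv)+o(1)=\Psi(\uv)+o(1).
\end{equation}

Next, fix $i\in A$, and let $O$ consist of all slots of $\Yv[\uv]$ except the $i$th. Put
\[
x=\frac1NI(X_i;Y_i[\vv]\,|\,O)\quad\text{and}\quad y=\frac1NI(X_i;Y_i[\uv]\,|\,O).
\]
By (\ref{eq:tight}), every term in (\ref{eq:LH}) is asymptotically tight, so $x-y\to v_i-u_i$. Let $\gamma<\gamma'$ be the two gains of slot $i$. The conditional entropy power inequality \cite{EK} gives
\[
e^{2y}\ge\frac\gamma{\gamma'}e^{2x}+1-\frac\gamma{\gamma'}.
\]
Substituting $e^{2x}=e^{2y}(1+\gamma')/(1+\gamma)+o(1)$ yields $e^{2y}\ge1+\gamma-o(1)$, that is, $y\ge u_i-o(1)$. By the chain rule, and because conditioning reduces differential entropy, $\Psi(\uv)$ is at least the sum of these terms $y$. Also $\Psi(\uv)\le\sum_iu_i$. Thus $\Psi(\uv)\to f(A)$, and (\ref{eq:sat}) gives $\Psi_W(b\mathbf 1_A)\to f(A)$.

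It remains to show that $\rho_N(A)=N\Psi_W(b\mathbf 1_A)$ is almost entropic for each $N$. Write $\Yv=\Yv[b\mathbf 1]$. The function $\rho_N$ differs from the conditional differential entropy of $\Yv_A$ given $W$ by a multiple of $|A|$. Quantize $\Yv$ with a step that tends to zero. The conditional entropy function of the quantized slots is almost entropic. Up to a multiple of $|A|$, it converges to that differential entropy.

The tight part is continuous and is unchanged by adding a multiple of $|A|$. So the tight part of $\rho_N$ is almost entropic by \cite{MC}. Since $\rho_N$ is nondecreasing, it equals its tight part plus a nonnegative additive set function, and the latter is entropic. Hence $\rho_N$ is almost entropic, and so is $f=\lim_N\rho_N/N$.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{CT} G. Caire and D. Tuninetti, ``The throughput of hybrid-ARQ protocols for the Gaussian collision channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, no.~5, 2001.

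\bibitem{TLSP} X. Tang, R. Liu, P. Spasojevi\'c, and H. V. Poor, ``On the throughput of secure hybrid-ARQ protocols for Gaussian block-fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~4, 2009; arXiv:0712.4135.

\bibitem{Wyner} A. D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol.~54, no.~8, 1975.

\bibitem{CK} I. Csisz\'ar and J. K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~3, 1978.

\bibitem{TL} S. Tomasin and N. Laurenti, ``Secret message transmission by HARQ with multiple encoding,'' arXiv:1401.3088, 2014.

\bibitem{LSL} M. Le Treust, L. Szczecinski, and F. Labeau, ``Rate adaptation for secure HARQ protocols,'' \emph{IEEE Trans. Inf. Forensics Security}, vol.~13, no.~12, 2018; arXiv:1611.09143.

\bibitem{GLE} P. K. Gopala, L. Lai, and H. El Gamal, ``On the secrecy capacity of fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~10, 2008.

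\bibitem{RKA} Z. Rezki, A. Khisti, and M.-S. Alouini, ``Ergodic secret message capacity of the wiretap channel with finite-rate feedback,'' \emph{IEEE Trans. Wireless Commun.}, vol.~13, no.~6, 2014.

\bibitem{LKPS} Y. Liang, G. Kramer, H. V. Poor, and S. Shamai, ``Compound wiretap channels,'' \emph{EURASIP J. Wireless Commun. Netw.}, 2009.

\bibitem{KTW} A. Khisti, A. Tchamkerten, and G. W. Wornell, ``Secure broadcasting over fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~6, 2008.

\bibitem{LPV} T. Liu, V. Prabhakaran, and S. Vishwanath, ``The secrecy capacity of a class of parallel Gaussian compound wiretap channels,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2008.

\bibitem{GCP} Z. Goldfeld, P. Cuff, and H. H. Permuter, ``Arbitrarily varying wiretap channels with type constrained states,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~12, 2016.

\bibitem{SS} S. Shamai and A. Steiner, ``A broadcast approach for a single-user slowly fading MIMO channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~10, 2003.

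\bibitem{BS} R. Bustin and S. Shamai, ``MMSE of `bad' codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~2, 2013.

\bibitem{CE} Y.-K. Chia and A. El Gamal, ``Three-receiver broadcast channels with common and confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~5, 2012.

\bibitem{FHKP} O. Farr\`as, T. B. Hansen, T. Kaced, and C. Padr\'o, ``On the information ratio of non-perfect secret sharing schemes,'' \emph{Algorithmica}, vol.~79, 2017.

\bibitem{BD} E. F. Brickell and D. M. Davenport, ``On the classification of ideal secret sharing schemes,'' \emph{J. Cryptology}, vol.~4, 1991.

\bibitem{Hayashi} M. Hayashi, ``General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~4, 2006.

\bibitem{LHV} J. Liu, R. van Handel, and S. Verd\'u, ``Second-order converses via reverse hypercontractivity,'' \emph{Math. Stat. Learn.}, vol.~2, no.~2, 2019.

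\bibitem{LH} S. K. Leung-Yan-Cheong and M. E. Hellman, ``The Gaussian wire-tap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~4, 1978.

\bibitem{ZY} Z. Zhang and R. W. Yeung, ``On characterization of entropy function via information inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, no.~4, 1998.

\bibitem{Lovasz} L. Lov\'asz, ``Submodular functions and convexity,'' in \emph{Mathematical Programming: The State of the Art}. Springer, 1983.

\bibitem{Sion} M. Sion, ``On general minimax theorems,'' \emph{Pacific J. Math.}, vol.~8, 1958.

\bibitem{Borell} C. Borell, ``Positivity improving operators and hypercontractivity,'' \emph{Math. Z.}, vol.~180, 1982.

\bibitem{SW} D. Slepian and J. K. Wolf, ``Noiseless coding of correlated information sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~4, 1973.

\bibitem{MC} F. Mat\'u\v s and L. Csirmaz, ``Entropy region and convolution,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~11, 2016.

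\bibitem{EK} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge Univ. Press, 2011.

\end{thebibliography}

\end{document}
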